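\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lda}{\lambda}
\newcommand{\Lda}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\capac}{Cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{On singular solutions of the fractional Yamabe equation:\\ a proof without blow up analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper bound and the symmetry theorems of Jin, de Queiroz, Sire and Xiong for the fractional Yamabe equation with a singular set of zero capacity. It uses no compactness of solutions, no Liouville theorem and no removability theorem, and it makes the bound quantitative.
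\end{abstract}

\section{Introduction}

Caffarelli-Gidas-Spruck \cite{CGS} proved that a positive solution of
\[
-\Delta u=u^{\frac{n+2}{n-2}}
\]
in a punctured ball of $\R^n$, $n\ge3$, is asymptotically radial at the puncture and grows there at most like $|x|^{-(n-2)/2}$. Larger singular sets arise in the work of Schoen-Yau \cite{SY} on conformally flat manifolds. Chen-Lin \cite{ChLin} obtained the corresponding results for singular sets of zero Newtonian capacity.

This paper concerns the nonlocal equation
\begin{equation}\label{eq:nonlocal}
(-\Delta)^\sigma u=u^{p}\quad\mbox{in }\Omega\setminus\Lda,\qquad u>0\quad\mbox{in }\R^n,
\end{equation}
with $\Omega\subset\R^n$ open and $\Lda$ closed. Throughout, $n\ge 2$, $0<\sigma<1$, and
\[
p=\frac{n+2\sigma}{n-2\sigma},\qquad a=\frac{n-2\sigma}{2},\qquad\mbox{so that}\quad p-1=\frac{2\sigma}{a},\quad p+1=\frac na .
\]
Isolated singularities of \eqref{eq:nonlocal} were analyzed by Caffarelli-Jin-Sire-Xiong \cite{CJSX}, and singular sets of zero fractional capacity by Jin-de Queiroz-Sire-Xiong \cite{JQSX}. Later developments include Jin-Xiong \cite{JX} and Du-Yang \cite{DY} on higher order equations, Andrade-DelaTorre-do \'O-Ratzkin-Wei \cite{ADORW} on singular metrics on the sphere, and Du-Yang \cite{DY2} on general nonlinearities when $\sigma=1$. Our purpose is to give a simpler proof of the three main theorems of \cite{JQSX}.

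These theorems are stated for the extension problem of Caffarelli-Silvestre \cite{CaS}. Points of $\R^{n+1}$ are written $X=(x,t)$, and $x\in\R^n$ is identified with $(x,0)$. Open balls of $\R^n$ and $\R^{n+1}$ are denoted by $B_r(x)$ and $\B_r(X)$, the center being omitted when it is the origin. We put $\B_r^+(x)=\B_r(x)\cap\{t>0\}$ and $\pa''\B_r^+=\pa\B_r\cap\{t\ge0\}$. For $0<R\le\infty$, consider
\begin{equation}\label{eq:main}
\begin{cases}
\mathrm{div}(t^{1-2\sigma}\nabla U)=0&\quad\mbox{in }\B_R^+,\\
\frac{\pa U}{\pa\nu^\sigma}=u^p&\quad\mbox{on }B_R\setminus\Lda,
\end{cases}
\end{equation}
where $u=U(\cdot,0)$ and $\frac{\pa U}{\pa\nu^\sigma}=-\lim_{t\to0^+}t^{1-2\sigma}\pa_tU$. Up to a constant factor, the extension of a solution of \eqref{eq:nonlocal} solves \eqref{eq:main} when $B_R\subset\Omega$.

As in \cite{JQSX}, solutions are weak solutions. Thus $U$ lies in the weighted space $W^{1,2}(t^{1-2\sigma})$ locally in $\B_R^+\cup(B_R\setminus\Lda)$, and
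\[
\int_{\R^{n+1}_+} t^{1-2\sigma}\nabla U\cdot\nabla\Phi\,\ud X=\int_{\R^n} u^p\,\Phi(\cdot,0)\,\ud x
\]
for every smooth $\Phi$ with compact support in that set. By density, $\Phi$ may be any $W^{1,2}(t^{1-2\sigma})$ function with such a support. Nonnegative solutions are smooth for $t>0$ and continuous up to $B_R\setminus\Lda$; see \cite[Section 2.2]{JLX}. No further regularity will be used.

The first theorem is about global solutions that are singular along $\R^k=\R^k\times\{0\}\subset\R^n$.

\begin{thm}[\cite{JQSX}]\label{thm:global}
Let $1\le k\le n-2\sigma$, and let $U\ge0$ solve \eqref{eq:main} with $R=\infty$ and $\Lda=\R^k$. If $U$ is unbounded near some point of $\R^k$, then
\[
U(x',x'',t)=U(x',\tilde x'',t)
\]
whenever $x'\in\R^k$, $x'',\tilde x''\in\R^{n-k}$ and $|x''|=|\tilde x''|$.
\end{thm}

The second is its local counterpart. For a point $z$ of a smooth submanifold $\Lda$ and small $r>0$, let $\Pi_r^{-1}(z)=\{z+v:\ v\perp T_z\Lda,\ |v|=r\}$.

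\begin{thm}[\cite{JQSX}]\label{thm:local}
Let $\Lda\subset B_2$ be a smooth closed manifold of dimension $k\le n-2\sigma$, and let $U\ge0$ solve \eqref{eq:main} with $R=2$. Then, uniformly in $z\in\Lda$ and $x,x'\in\Pi_r^{-1}(z)$,
\[
u(x)=u(x')(1+O(r))\quad\mbox{as }r\to0^+.
\]
\end{thm}

The third theorem is the central one, and it requires no smoothness of $\Lda$. With $\|f\|_{\dot H^\sigma}^2=\int_{\R^n}|\xi|^{2\sigma}|\hat f(\xi)|^2\,\ud\xi$, the fractional capacity of a compact set $\Lda$ is
\[
\capac_\sigma(\Lda)=\inf\big\{\|f\|_{\dot H^\sigma}^2:\ f\in C_c^\infty(\R^n),\ f\ge1\mbox{ on }\Lda\big\}.
\]

\begin{thm}[\cite{JQSX}]\label{thm:bound}
Let $\Lda\subset B_2$ be a nonempty compact set with $\capac_\sigma(\Lda)=0$, and let $U\ge0$ solve \eqref{eq:main} with $R=2$. For every $s<2$ there is a constant $C$ such that
\begin{equation}\label{eq:bound}
u(x)\le C\dist(x,\Lda)^{-\frac{n-2\sigma}{2}}\quad\mbox{for all }x\in B_s\setminus\Lda.
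\end{equation}
\end{thm}

\begin{rem}
In \cite{JQSX} the estimate \eqref{eq:bound} is written on all of $B_2\setminus\Lda$. That form follows from Theorem \ref{thm:bound} as soon as $u$ is bounded near $\pa B_2$, and this condition has to be understood there. Indeed, if $|e|=2$, the extension of a suitable multiple of $|x-e|^{-a}$ solves \eqref{eq:main} in $\B_2^+$ and is unbounded near $e$.
\end{rem}

For $x\in\R^n$ and $\lda>0$, the Kelvin transform of $U$ is
\[
U_{x,\lda}(Y)=\Big(\frac{\lda}{|Y-x|}\Big)^{2a}\,U\Big(x+\frac{\lda^2(Y-x)}{|Y-x|^2}\Big).
\]
We call a ball $B_\lda(x)\Subset B_R\setminus\Lda$ \emph{good} if
\[
U_{x,\lda}\le U\quad\mbox{in }\B_R^+\setminus\B_\lda(x).
\]
By continuity, the inequality then holds on $B_R\setminus(\Lda\cup B_\lda(x))$ as well. Theorems \ref{thm:local} and \ref{thm:bound} will both be read off from the following statement.

\begin{thm}\label{thm:good}
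Let $R<\infty$, and let $\Lda\subset\R^n$ be either a compact set with $\capac_\sigma(\Lda)=0$ or a smooth closed manifold of dimension $k\le n-2\sigma$. Let $U\ge0$ solve \eqref{eq:main}, and suppose that
\begin{equation}\label{eq:m}
\liminf_{X\in\B_R^+,\ |X|\to R}U(X)\ge m
\end{equation}
for some $m>0$. There are $c,C>0$, depending only on $n$ and $\sigma$, such that the following holds for every $x_0\in B_R$, with
\[
\rho(x_0)=c\min\big\{R-|x_0|,\ m^{1/a}(R-|x_0|)^2\big\}.
\]
Every ball compactly contained in $B_{\rho(x_0)}(x_0)\setminus\Lda$ is good, and if $x_0\notin\Lda$, then
\begin{equation}\label{eq:quant}
u(x_0)\le C\min\{\dist(x_0,\Lda),\rho(x_0)\}^{-a}.
\end{equation}
\end{thm}

Here $\Lda$ may meet $\pa B_R$, which is the situation of \cite[Remark 1.4]{JQSX}. The bound \eqref{eq:quant} depends on the solution only through $m$. For $\Lda=\emptyset$ it is a Harnack inequality of Schoen's type; compare \cite{LZhang}.

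The proof of Theorem \ref{thm:bound} in \cite{JQSX}, which follows \cite{CJSX} and Li \cite{Li06}, is a blow up argument. The solution is rescaled along a sequence of points, a limit is extracted by Harnack and Schauder estimates up to the boundary, and the limit is identified by the Liouville theorem of \cite{JLX}. Moving spheres for the rescaled solutions then give a contradiction. The maximum principle needed across $\Lda$ rests on a comparison of capacities and a removability theorem from \cite{HKM}. The spheres are moved twice more for the two symmetry theorems. The later proofs of such bounds that we know of, as in \cite{JX,DY,ADORW}, also proceed by blow up.

We work with $U$ alone and use three implications. First, a ball is good provided that its Kelvin transform, and those of the smaller concentric balls, lie below $m$ on $\pa''\B_R^+$. Second, if all balls inside $B_\lda(x)$ are good, then $U\le C\lda^{-a}$ near $x$. Third, this bound makes $U_{x,\lda}$ of order $\lda^{2a}\lda^{-a}=\lda^a$ on $\pa''\B_R^+$. Hence a \emph{smallest} ball whose Kelvin transform reaches $m$ on $\pa''\B_R^+$ cannot be small, and this is Theorem \ref{thm:good}.

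We have not seen this smallest ball argument elsewhere, but its ingredients have clear precedents. We use the moving sphere method of Li-Zhu \cite{LZhu} in the energy form of \cite{JLX,CJSX,JQSX}, which builds on the small domain principle of Berestycki-Nirenberg \cite{BN}. Placing a capacitary cut-off in the test function is an idea of Sciunzi \cite{Sci} and Esposito-Farina-Sciunzi \cite{EFS}, used for nonlocal problems by Montoro-Punzo-Sciunzi \cite{MPS}. Li-Zhang \cite{LZhang} showed how to avoid the Liouville theorem within a blow up argument, and Li-Li \cite{LL} used Kelvin inequalities to control the oscillation of $\log u$. For complete metrics on domains of the sphere, where there is no outer boundary, Schoen already proved the reflection inequality before the upper bound; see Pollack \cite{Pollack}. Finally, the choices of spheres in Sections \ref{sec:global} and \ref{sec:local} are essentially those of \cite{JQSX}.

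Section \ref{sec:pre} contains two elementary lemmas and the only moving sphere argument of the paper. Theorems \ref{thm:good} and \ref{thm:bound} are proved in Section \ref{sec:bound}, Theorem \ref{thm:global} in Section \ref{sec:global}, and Theorem \ref{thm:local} in Section \ref{sec:local}.

\section{Preliminaries}\label{sec:pre}

From now on $C$ denotes positive constants depending only on $n$ and $\sigma$, and
\[
E(V)=\int_{\R^{n+1}_+}t^{1-2\sigma}|\nabla V|^2\,\ud X.
\]
In $\{t>0\}$ the equation has smooth coefficients, so the classical strong maximum principle and interior Harnack inequality apply there. We also use the following standard facts; see \cite{CaS} and \cite[Sections 2.1 and 3]{JLX}.
\begin{itemize}
\item[(a)] There is $S=S(n,\sigma)$ such that $\|V(\cdot,0)\|_{L^{p+1}(\R^n)}^2\le S\,E(V)$ for every $V\in W^{1,2}(t^{1-2\sigma},\R^{n+1}_+)$ with bounded support.
\item[(b)] Let $f\in C_c^\infty(\R^n)$, and let $F(\cdot,t)$ be its convolution with the Poisson kernel $\beta_{n,\sigma}t^{2\sigma}(|x|^2+t^2)^{-(n+2\sigma)/2}$ of unit mass. Then $F$ is continuous on $\overline{\R^{n+1}_+}$ with $F(\cdot,0)=f$, and $E(F)+\|f\|^2_{L^{p+1}}\le C\|f\|_{\dot H^\sigma}^2$.
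\item[(c)] If $U$ solves \eqref{eq:main}, then $U_{x,\lda}$ satisfies the same two equations in the inverted region.
\end{itemize}

The size of the singular set enters only through the next lemma.

\begin{lem}\label{lem:cutoff}
Let $K\subset\R^n$ be compact. Suppose that $\capac_\sigma(K)=0$, or that $K$ lies in a smooth submanifold of dimension $k\le n-2\sigma$. For every $\va>0$ there is a continuous $\eta:\overline{\R^{n+1}_+}\to[0,1]$, locally Lipschitz in $\R^{n+1}_+$, such that
\[
\eta=0\ \mbox{ near }K,\qquad \eta=1\ \mbox{ for }t\ge\va,\qquad E(\eta)\le\va.
\]
\end{lem}

\begin{proof}
In the first case take $f\in C_c^\infty(\R^n)$ with $f\ge1$ on $K$, and let $F$ be as in (b). H\"older's inequality gives $|F(x,t)|\le Ct^{-a}\|f\|_{L^{p+1}}$. So $\eta=\min\{1,(2-4F)^+\}$ works once $\|f\|_{\dot H^\sigma}$ is small enough.

In the second case let $\delta(X)=\dist(X,K)\ge t$. For $r\le1$ the set $K$ is covered by $O(r^{-k})$ balls of radius $r$, so
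\[
\int_{\{\delta\le r,\ t>0\}}t^{1-2\sigma}\,\ud X=O(r^{n+2-2\sigma-k})=O(r^2).
\]
The function $\eta=\min\{1,(2+j^{-1}\log_2\delta)^+\}$ equals $0$ where $\delta\le2^{-2j}$ and $1$ where $\delta\ge2^{-j}$, and $|\nabla\eta|\le 2/(j\delta)$. Each of the $j$ dyadic shells in between contributes $O(j^{-2})$ to $E(\eta)$. Take $j$ large.
\end{proof}

The second lemma is a form of the mean value formula.

\begin{lem}\label{lem:mean}
Let $W\ge0$ be a weak solution of
\[
\mathrm{div}(t^{1-2\sigma}\nabla W)=0\quad\mbox{in }\B^+_{2r}(x),\qquad \frac{\pa W}{\pa\nu^\sigma}=f\ge0\quad\mbox{on }B_{2r}(x),
\]
where $f$ is continuous and $W$ is continuous up to $B_{2r}(x)$. Then
\[
W(x,r)+r^{2\sigma}\inf_{B_r(x)}f\le C\,W(x,0).
\]
\end{lem}

\begin{proof}
By translation and scaling, let $x=0$ and $r=1$. Put
\[
\overline W(s)=\int_{\pa''\B_1^+}\theta_{n+1}^{1-2\sigma}\,W(s\theta)\,\ud\theta,\qquad
\Phi_\va(X)=\big(\min\{|X|^{-2a},\va^{-2a}\}-1\big)^+ .
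\]
Test the equation with $\Phi_\va$. In polar coordinates the powers of $s$ cancel, and we get $2a\big(\overline W(\va)-\overline W(1)\big)=\int_{B_1}f\Phi_\va\,\ud y$. Letting $\va\to0$,
\[
2a\,\overline W(1)+\int_{B_1}\big(|y|^{-2a}-1\big)f(y)\,\ud y=C\,W(0,0).
\]
The integral is at least $C^{-1}\inf_{B_1}f$. The interior Harnack inequality on $\B_{1/2}((0,1))$ gives $W(0,1)\le C\,\overline W(1)$.
\end{proof}

In the rest of the paper, $U\ge0$ solves \eqref{eq:main}, and $\Lda$ is a closed set such that Lemma \ref{lem:cutoff} applies to each of its compact subsets. This covers all four theorems. We set $U_{x,0}=0$, and for $R<\infty$ we define
\[
T(x,\lda)=\max_{\pa''\B_R^+}U_{x,\lda}.
\]

\begin{prop}\label{prop:spheres}
A ball $B_\ell(x)\Subset B_R\setminus\Lda$ is good in each of the following cases:
\begin{itemize}
\item[(i)] $R<\infty$, \eqref{eq:m} holds, and $T(x,\lda)<m$ for all $0\le\lda\le\ell$;
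\item[(ii)] $R=\infty$ and $U$ is unbounded.
\end{itemize}
\end{prop}

\begin{proof}
For $0\le\lda\le\ell$ write $U_\lda=U_{x,\lda}$, $u_\lda=U_\lda(\cdot,0)$, and
\begin{gather*}
\Sigma_\lda=\{Y\in\B_R^+:|Y-x|>\lda\},\qquad \Sigma'_\lda=\{y\in B_R\setminus\Lda:|y-x|>\lda\},\\
A_\lda=\{y\in\Sigma_\lda':u_\lda(y)>u(y)\},\qquad J(\lda)=\int_{A_\lda}u_\lda^{p+1}\,\ud y.
\end{gather*}
Since $U$ is bounded in $\B_\ell^+(x)$, there is $M$, independent of $\lda$, with
\begin{equation}\label{eq:decay}
U_\lda(Y)\le M(1+|Y|)^{-2a}\quad\mbox{in }\Sigma_\lda\cup\Sigma_\lda'.
\end{equation}

\emph{Step 1. If $0<\lda\le\ell$ and $pS\,J(\lda)^{2\sigma/n}\le\frac12$, then $U_\lda\le U$ in $\Sigma_\lda$.}

Let $w=(U_\lda-U)^+$ in $\Sigma_\lda\cup\Sigma_\lda'$ and $w=0$ elsewhere. Because $U\ge0$, the function $w$ obeys the bound in \eqref{eq:decay}, however singular $U$ may be. Take $\eta_j$ from Lemma \ref{lem:cutoff} with $K=\Lda\cap\overline B_{2j}$ and $\va=1/j$, and put
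\[
\psi_j(Y)=\eta_j(Y)\min\{1,(2-|Y|/j)^+\}.
\]
Then $\psi_j$ has compact support disjoint from $\Lda$, and
\[
\va_j:=\int_{\R^{n+1}_+}t^{1-2\sigma}w^2|\nabla\psi_j|^2\,\ud Y\le CM^2(j^{-1}+j^{-2a})\to0.
\]
We have $U_\lda=U$ on $|Y-x|=\lda$, and in case (i) $w$ vanishes near $\pa''\B_R^+$. Hence $\psi_j^2w$ is an admissible test function for the equations of both $U_\lda$ and $U$. Subtract the two equations and use $\nabla w\cdot\nabla(\psi_j^2w)=|\nabla(\psi_jw)|^2-w^2|\nabla\psi_j|^2$. With H\"older's inequality and (a), we obtain
\begin{align*}
E(\psi_jw)-\va_j&=\int_{A_\lda}(u_\lda^p-u^p)\,\psi_j^2w\,\ud y\le p\int_{A_\lda}u_\lda^{p-1}(\psi_jw)^2\,\ud y\\
&\le pS\,J(\lda)^{2\sigma/n}E(\psi_jw)\le\tfrac12E(\psi_jw).
\end{align*}
So $E(\psi_jw)\to0$. Since $\psi_j=1$ on $\{t\ge1/j,\ |Y|\le j\}$, it follows that $w$ is constant in $\R^{n+1}_+$. The constant is zero because $w=0$ in $\B_\lda^+(x)$.

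\medskip
\emph{Step 2. The ball $B_\ell(x)$ is good.}

The set of $\lda\in[0,\ell]$ such that $U_\lda\le U$ in $\Sigma_\lda$ is closed and contains $0$. Let $\mu$ be its largest element, and suppose that $\mu<\ell$.

The function $W=U-U_\mu\ge0$ is not identically zero in the connected set $\Sigma_\mu$: in case (i) it is positive near $\pa''\B_R^+$, and in case (ii) it is unbounded, by \eqref{eq:decay}. So $W>0$ in $\Sigma_\mu$ by the strong maximum principle. Since $\frac{\pa W}{\pa\nu^\sigma}=u^p-u_\mu^p\ge0$ on $\Sigma'_\mu$, Lemma \ref{lem:mean} gives $W>0$ on $\Sigma_\mu'$ too.

Consequently each point of $\Sigma_\mu'$ lies outside $A_\lda$ when $\lda>\mu$ is close enough to $\mu$. For $\lda>\mu$ we also have $A_\lda\subset\Sigma'_\mu$, and $u_\lda^{p+1}\le M^{p+1}(1+|y|)^{-2n}$ on $A_\lda$. By dominated convergence, $J(\lda)\to0$ as $\lda\downarrow\mu$. Step 1 now contradicts the maximality of $\mu$.
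\end{proof}

\section{The upper bound near the singular set}\label{sec:bound}

We first show that good balls force an upper bound.

\begin{lem}\label{lem:bound}
Suppose that $B_r(x)\subset B_R\setminus\Lda$ and that every ball compactly contained in $B_r(x)$ is good. Then
\[
U\le Cr^{-a}\quad\mbox{in }\overline{\B^+_{r/4}(x)}.
\]
\end{lem}

\begin{proof}
For $0<|h|<r/3$ the ball $B_{\sqrt2|h|}(x-h)$ is good, and the inversion in it sends $x+h$ to $x$. Therefore
\[
u(x+h)\ge2^{-a}u(x).
\]
Lemma \ref{lem:mean}, with radius $r/3$ and $f=u^p$, gives $r^{2\sigma}u(x)^p\le Cu(x)$. That is, $u(x)\le Cr^{-a}$.

If $(y,t)\in\overline{\B^+_{r/4}(x)}$, the same argument in $B_{3r/4}(y)$ gives $u(y)\le Cr^{-a}$. For $t>0$, Lemma \ref{lem:mean} with radius $t$ gives $U(y,t)\le Cu(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
Let $D=R-|x_0|$, and let $c\le1/8$ be chosen below. Fix a ball $B_r(x_1)\Subset B_{\rho(x_0)}(x_0)\setminus\Lda$. The balls contained in it are parametrized by the compact set
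\[
\mathcal K=\{(x,\lda):\ \lda\ge0,\ |x-x_1|+\lda\le r\}.
\]
For $(x,\lda)\in\mathcal K$ and $|Y|=R$ we have $|Y-x|\ge D/2\ge4\lda$. Since $U$ is continuous on $\overline{\B_r^+(x_1)}$, it follows that $T$ is continuous on $\mathcal K$. Moreover $T(x,0)=0$, and for $\lda>0$,
\begin{equation}\label{eq:T}
T(x,\lda)\le\Big(\frac{2\lda}{D}\Big)^{2a}\sup_{\B^+_{\lda/4}(x)}U.
\end{equation}

We claim that $T<m$ on $\mathcal K$. If not, choose $(x,\lda)\in\mathcal K$ with $T(x,\lda)\ge m$ and $\lda$ as small as possible. Then $\lda>0$. By minimality and Proposition \ref{prop:spheres}(i), every ball compactly contained in $B_\lda(x)$ is good. Lemma \ref{lem:bound}, \eqref{eq:T} and $\lda\le c\,m^{1/a}D^2$ now give
\[
m\le T(x,\lda)\le C_0\,\lda^aD^{-2a}\le C_0\,c^a\,m,\qquad C_0=C_0(n,\sigma).
\]
This is false for $c=\min\{1/8,(2C_0)^{-1/a}\}$, and the claim follows.

By the claim and Proposition \ref{prop:spheres}(i), the ball $B_r(x_1)$ is good. Finally, \eqref{eq:quant} is Lemma \ref{lem:bound} for the ball with center $x_0$ and radius $\min\{\dist(x_0,\Lda),\rho(x_0)\}$.
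\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We may assume $U\not\equiv0$. Then $U>0$ in $\B_2^+$ by the strong maximum principle, and $u>0$ on $B_2\setminus\Lda$ by Lemma \ref{lem:mean}. Choose $R\in(s,2)$ with $\Lda\subset B_R$. Theorem \ref{thm:good} applies in $\B_R^+$ with $m=\min_{\pa''\B_R^+}U>0$. On $B_s$ the function $\rho$ has a positive lower bound and $\dist(\cdot,\Lda)\le4$, so \eqref{eq:quant} implies \eqref{eq:bound}.
\end{proof}

\section{Symmetry of global solutions}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $e\in\R^n$ be a unit vector orthogonal to $\R^k$, and write $Y^e=Y-2(Y\cdot e)e$. By Proposition \ref{prop:spheres}(ii), the ball $B_\ell(Le)$ is good whenever $0<\ell<L$. Letting $\ell\to L$, we find
\[
U_{Le,L}(Y)\le U(Y)\quad\mbox{for all }Y\in\R^{n+1}_+\mbox{ with }Y\cdot e\le0.
\]
As $L\to\infty$,
\[
\frac{L^2}{|Y-Le|^2}=1+\frac{2\,Y\cdot e}{L}+O(L^{-2}),\qquad\mbox{so}\qquad Le+\frac{L^2(Y-Le)}{|Y-Le|^2}\to Y^e.
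\]
Hence $U(Y^e)\le U(Y)$. Replacing $e$ by $-e$ and $Y$ by $Y^e$ gives equality. Any two distinct vectors of $\R^{n-k}$ of the same length are exchanged by one of these reflections, so the theorem follows.
\end{proof}

\section{Asymptotic symmetry of local solutions}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume $U\not\equiv0$. As in the proof of Theorem \ref{thm:bound}, Theorem \ref{thm:good} applies for some $R<2$ with $\Lda\subset B_R$. By the tubular neighborhood theorem and the compactness of $\Lda$, there is $\va>0$ such that for every $z\in\Lda$,
\[
2\va\le\rho(z),\qquad \dist(z+v,\Lda)=|v|\quad\mbox{if }v\perp T_z\Lda\mbox{ and }|v|\le\va.
\]

Let $0<r<\va$, and let $x,x'\in\Pi_r^{-1}(z)$ be distinct. Prolong the segment from $x'$ to $x$ beyond $x$, up to the point $y$ with $|y-z|=\va$. Then $y-z\perp T_z\Lda$, so $\dist(y,\Lda)=\va$. The power of the point $y$ with respect to the sphere $\pa B_r(z)$ is
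\[
\lda^2:=|y-x|\,|y-x'|=\va^2-r^2.
\]
Thus $B_\lda(y)\Subset B_{2\va}(z)\setminus\Lda$, and this ball is good by Theorem \ref{thm:good} with $x_0=z$. The point $x'$ lies outside it, and the inversion sends $x'$ to $x$. Therefore
\[
u(x')\ge\Big(\frac{|y-x|}{|y-x'|}\Big)^{a}u(x)\ge\Big(\frac{\va-r}{\va+r}\Big)^{a}u(x).
\]
Exchanging $x$ and $x'$ completes the proof.
\end{proof}

If $\Lda$ meets $\pa B_2$ and \eqref{eq:m} holds with $R=2$, the same proof gives the conclusion uniformly for $z$ in any compact subset of $\Lda\cap B_2$.

\end{document}
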